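\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{fencetheorem}{Theorem \ref{thm:main}}
\newtheorem*{circulartheorem}{Theorem \ref{thm:circular}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\new}[1]{\textit{\textbf{#1}}}
\newcommand{\up}{\mathsf{U}}
\newcommand{\dn}{\mathsf{D}}

\title{A short proof of the block formula for the order polynomial of fence posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kahane proved that, for a fence poset $P$ of size $n$, the polynomial $n!\,\Omega(P;t)$ enumerates permutations by a block statistic $bl_P$. We give a short counting proof. When one edge of the fence is reversed, both sides of the formula obey the same deletion--contraction relation, and this reduces the formula to the count of permutations by left-to-right maxima. The same argument gives a new proof of Huang's analogue for circular fence posets.
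\end{abstract}

\maketitle

\section{Introduction}

The order polynomial $\Omega(P;t)$ of a poset $P$ of size $n$ counts the order-preserving maps from $P$ to $\{1,\dots,t\}$. The coefficients of $n!\,\Omega(P;t)$ are integers with sum $n!$. Whenever they are nonnegative, one may hope that they give the distribution of a natural statistic on the symmetric group $S_n$. Ferroni, Morales and Panova \cite{FMP} proved nonnegativity for fence posets, circular fence posets and skew shape posets, and asked for such a statistic for the zigzag fence.

Kahane \cite{Kahane} found one for every fence. He cuts a labeled fence $(P,\sigma)$ into blocks (see Definition~\ref{def:blocks}) and writes $bl_P(\sigma)$ for their number. His main result is the following.

\begin{fencetheorem}[Kahane]
For every fence poset $P$ of size $n$,
\[
n!\,\Omega(P;t)=\sum_{\sigma\in S_n}t^{bl_P(\sigma)}.
\]
\end{fencetheorem}

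We know of three earlier approaches. Kahane compares the derivatives in $t$ of the two sides. This uses a decomposition formula of Shareshian, Wright and Zhao \cite{SWZ}, the linear coefficient computed in \cite{FMP}, and several pages of cancellations. Huang \cite{Huang}, who found the statistic independently, gave the simplest of the earlier proofs. He passes to continuous random labels, refines both sides by an endpoint value, and matches the resulting integral and discrete recurrences through identities for Bernstein polynomials. He also derives finite and bijective forms of this transfer. Til\`epe \cite{Tilepe} proved Kahane's conjectured extension to skew shapes, using commuting transfer matrices and the symmetry of dual stable Grothendieck polynomials.

The proof given here needs no refinement of either side, no calculus, no change of basis and no outside result. It rests on one observation. Give the same labeling to two fences that differ in the direction of a single edge. Then \emph{the element just after that edge starts a block in exactly one of the two}. In that fence, we may delete the edge without changing the number of blocks. In the other, we may contract it. The order polynomial satisfies the same relation between reversal, deletion and contraction, so it is enough to check the theorem for chains.

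For order polynomials this relation is not new; see Awan and Bernardi \cite[Sections 4 and 5]{AB} for relations of this kind on arbitrary directed graphs. Removing descents one at a time is also the classical way to count permutations with a given descent set \cite[Section 2.2]{EC1}. Kahane already erases an element, or splits the fence, at the position of the largest label \cite[Lemma 3.6]{Kahane}. Our contribution is to pair the two directions of an edge, which shows that the block statistic satisfies the relation too (Lemma~\ref{lem:recA}).

The method also applies to the statistic $\widehat{bl}_P$ on circular fences. The next formula was conjectured in \cite{Kahane}, and proved in \cite{Huang} by combining the Bernstein transfer with commutator identities for matrices.

\begin{circulartheorem}[Huang]
For every circular fence poset $P$ of size $n$,
\[
n!\,\Omega(P;t)=\sum_{\sigma\in S_n}t^{\widehat{bl}_P(\sigma)}.
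\]
\end{circulartheorem}

\section*{Outline}
Section~\ref{sec:background} fixes the notation. Section~\ref{sec:fence} recalls the block statistic and contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:circular} is a supplement on circular fences, and Section~\ref{sec:final} comments on the scope of the method.

\section{Background and notation}\label{sec:background}

\subsection{Fence posets}
A \new{fence poset} of size $n\ge1$ has as its Hasse diagram a path $z_1,\dots,z_n$, drawn from left to right. We encode it by the word $w=w_2\cdots w_n$ in which
\[
w_i=\up\ \text{ if } z_{i-1}\prec z_i,
\qquad
w_i=\dn\ \text{ if } z_{i-1}\succ z_i,
\]
and denote it by $P_w$. The element $z_i$ is an \new{ascent} in the first case and a \new{descent} in the second. The empty word encodes the fence with one element, and the words with no $\dn$ encode chains.

If $w=u\,w_i\,v$, then deleting the edge $z_{i-1}z_i$ leaves the two fences $P_u$ and $P_v$, and contracting it gives $P_{uv}$.

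\subsection{Order polynomial}
Two polynomials that agree at all positive integers are equal, so we fix a positive integer $t$ throughout. A map is order-preserving as soon as it respects the cover relations. Hence $\Omega_w:=\Omega(P_w;t)$ is the number of sequences $(f_1,\dots,f_n)\in\{1,\dots,t\}^n$ that satisfy
\begin{equation}\label{eq:edge}
f_{i-1}\le f_i\ \text{ if } w_i=\up,
\qquad
f_{i-1}\ge f_i\ \text{ if } w_i=\dn
\end{equation}
for $2\le i\le n$.

\subsection{Labelings}
A \new{labeling} is a sequence $\sigma=\sigma_1\cdots\sigma_n$ of distinct integers, where $\sigma_i$ is the label of $z_i$. We regard $S_n$ as the set of labelings by $1,\dots,n$.

\section{The statistic for fence posets}\label{sec:fence}

We begin with Kahane's definition \cite[Section 3]{Kahane}.

\begin{definition}\label{def:blocks}
Let $\sigma$ be a labeling of a fence $P$. The \new{root} of a nonempty set of consecutive elements is its leftmost element. Such a set is a \new{block} if, among its other elements, every ascent has a smaller label than the root and every descent has a larger label than the root. A partition of $P$ into blocks is \new{valid} if, whenever $y\prec z$ lie in different blocks, the root of the block of $y$ has a smaller label than the root of the block of $z$.
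\end{definition}

The first lemma restates this definition as a scan from left to right. It is due to Kahane \cite[Lemma 3.3 and Proposition 3.4]{Kahane}, and we include a proof to be self-contained.

\begin{lemma}\label{lem:scan}
A labeled fence has exactly one valid partition, whose roots are found as follows. The element $z_1$ is a root. For $i=2,\dots,n$, let $r$ be the label of the last root before $z_i$. Then $z_i$ is a root if and only if
\begin{equation}\label{eq:scan}
(w_i=\up\ \text{ and }\ \sigma_i>r)
\qquad\text{or}\qquad
(w_i=\dn\ \text{ and }\ \sigma_i<r).
\end{equation}
\end{lemma}

\begin{proof}
Take any partition into sets of consecutive elements, and let $r_i$ be the label of the root of the part containing $z_i$. Validity means that $z_i\mapsto r_i$ is order-preserving, which can be checked on the cover relations. So Definition~\ref{def:blocks} imposes one condition for each $i\ge2$. At an ascent $z_i$, the condition is $\sigma_i>r_{i-1}$ if $z_i$ is a root (validity), and $\sigma_i<r_{i-1}$ if it is not (the block condition). At a descent both inequalities are reversed. Since $\sigma_i\ne r_{i-1}$, these conditions say exactly that the roots follow the stated rule.
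\end{proof}

\begin{definition}
For $P=P_w$ of size $n$, let $bl_P(\sigma)=bl_w(\sigma)$ be the number of blocks, or equivalently of roots, in the valid partition. It depends only on the relative order of the labels. Put
\[
A_w:=\frac1{n!}\sum_{\sigma\in S_n}t^{bl_w(\sigma)}.
\]
\end{definition}

Our goal is to show that $A_w=\Omega_w$. The key step is the following recurrence.

\begin{lemma}\label{lem:recA}
For all words $u$ and $v$, possibly empty,
\[
A_{u\up v}+A_{u\dn v}=A_uA_v+A_{uv}.
\]
\end{lemma}

\begin{proof}
Let the fences $P_{u\up v}$ and $P_{u\dn v}$ have size $n$ and differ at the edge $z_{i-1}z_i$. Scan both with the same labeling $\sigma\in S_n$. The two scans agree on $z_1,\dots,z_{i-1}$, so they compare $\sigma_i$ with the same label $r\neq\sigma_i$. By \eqref{eq:scan}, the element $z_i$ is a root in exactly one of them.
\begin{itemize}
\item Where $z_i$ is a root, the scan starts afresh at $z_i$. It consists of the scan of $P_u$ labeled by $\sigma':=\sigma_1\cdots\sigma_{i-1}$, followed by the scan of $P_v$ labeled by $\sigma'':=\sigma_i\cdots\sigma_n$.
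\item Where $z_i$ is not a root, the scan passes over $z_i$ and keeps $r$. On the other elements it is the scan of $P_{uv}$ labeled by $\bar\sigma:=\sigma_1\cdots\sigma_{i-1}\sigma_{i+1}\cdots\sigma_n$.
\end{itemize}
Therefore
\begin{equation}\label{eq:pointwise}
t^{bl_{u\up v}(\sigma)}+t^{bl_{u\dn v}(\sigma)}
=t^{bl_u(\sigma')}\,t^{bl_v(\sigma'')}+t^{bl_{uv}(\bar\sigma)}.
\end{equation}
As $\sigma$ runs over $S_n$, each pair of relative orders of $\sigma'$ and $\sigma''$ occurs $\binom{n}{i-1}$ times, and each relative order of $\bar\sigma$ occurs $n$ times. Summing \eqref{eq:pointwise} and dividing by $n!$ gives the lemma.
\end{proof}

\begin{example}
Take $u=\up$, $v=\up\dn$ and $\sigma=24135$, so that $i=3$. For $u\dn v$ the blocks are $2\,|\,4\,|\,1\,|\,35$. Here $z_3$ is a root, and the partition splits into $2\,|\,4$ for $u$ and $1\,|\,35$ for $v$. For $u\up v$ the blocks are $2\,|\,4135$. Here $z_3$ is not a root, and erasing it leaves the partition $2\,|\,435$ for $uv$.
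\end{example}

The order polynomial obeys the same recurrence.

\begin{lemma}\label{lem:recOmega}
For all words $u$ and $v$, possibly empty,
\[
\Omega_{u\up v}+\Omega_{u\dn v}=\Omega_u\Omega_v+\Omega_{uv}.
\]
\end{lemma}

\begin{proof}
With $i$ as above, there are $\Omega_u\Omega_v$ sequences that satisfy \eqref{eq:edge} at every index other than $i$. The left side counts such a sequence once if $f_{i-1}\ne f_i$, and twice if $f_{i-1}=f_i$. Erasing $f_i$ shows that there are $\Omega_{uv}$ sequences of the second kind.
\end{proof}

\begin{theorem}[Kahane]\label{thm:main}
For every fence poset $P$ of size $n$,
\[
n!\,\Omega(P;t)=\sum_{\sigma\in S_n}t^{bl_P(\sigma)}.
\]
\end{theorem}

\begin{proof}
We prove that $A_w=\Omega_w$, for words of all lengths at once, by induction on the number of letters $\dn$.

If there is none, then $P_w$ is a chain, of size $n$ say, and the roots are the left-to-right maxima of $\sigma$. Insert the label $1$ into an arrangement of $2,\dots,n$. This adds one left-to-right maximum if $1$ is put first, and changes nothing in the other $n-1$ positions. So the sum of $t^{bl}$ is multiplied by $t+n-1$ when the size goes from $n-1$ to $n$, and
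\[
A_w=\frac{t(t+1)\cdots(t+n-1)}{n!}=\binom{t+n-1}{n}.
\]
This is the number $\Omega_w$ of sequences $1\le f_1\le\dots\le f_n\le t$.

Otherwise, write $w=u\dn v$. Each of the words $u$, $v$, $uv$ and $u\up v$ has fewer letters $\dn$ than $w$. Lemma~\ref{lem:recA}, the induction hypothesis and Lemma~\ref{lem:recOmega} give
\[
A_w=A_uA_v+A_{uv}-A_{u\up v}
=\Omega_u\Omega_v+\Omega_{uv}-\Omega_{u\up v}
=\Omega_w.\qedhere
\]
\end{proof}

\section{A variation for circular fence posets}\label{sec:circular}

In this section indices are read modulo $n$. For any word $w=w_1\cdots w_n$ with $n\geq1$, let $\widehat\Omega_w$ count the sequences in $\{1,\dots,t\}^n$ that satisfy \eqref{eq:edge} at all $n$ indices. A \new{circular fence poset} has a cycle $z_1,\dots,z_n$ as its Hasse diagram. It is encoded by such a word, and its order polynomial is $\widehat\Omega_w$. Its blocks and valid partitions are as in Definition~\ref{def:blocks}, where the parts are now arcs rooted at their first element. The whole cycle is a block if the block inequalities hold for some choice of root \cite[Section 4]{Kahane}.

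The induction will pass through words that encode no circular fence, so we first describe the statistic for all words. Given $w$ and a labeling $\sigma$, put
\[
g_i(x):=\begin{cases}\max(x,\sigma_i)&\text{if } w_i=\up,\\ \min(x,\sigma_i)&\text{if } w_i=\dn.\end{cases}
\]
On an ordinary fence, Lemma~\ref{lem:scan} says that the root labels satisfy $r_1=\sigma_1$ and $r_i=g_i(r_{i-1})$ for $i\ge2$. The number of blocks is the number of distinct $r_i$. On a cycle, we call a real sequence $(r_1,\dots,r_n)$ a \new{closed scan} if $r_i=g_i(r_{i-1})$ for all $i$ modulo $n$.

\begin{lemma}\label{lem:closed}
Every pair $(w,\sigma)$ has a closed scan, and all its closed scans take the same number $\widehat{bl}_w(\sigma)$ of distinct values. If $w$ encodes a circular fence $P$, then a valid partition exists, and its number of blocks $\widehat{bl}_P(\sigma)$ is always $\widehat{bl}_w(\sigma)$.
\end{lemma}

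\begin{proof}
The map $g_n\circ\dots\circ g_1$ is weakly increasing and sends labels to labels. The iterates of a label are therefore monotone and reach a fixed point. This gives a closed scan whose values are labels.

Suppose that $r\ne r'$ are closed scans, and put $d_i=|r_i-r'_i|$. We have $d_i\le d_{i-1}$ all around the cycle, so the $d_i$ are equal and positive. Suppose that $r_i\neq r_{i-1}$, with $w_i=\up$ say. Then $r_{i-1}<\sigma_i=r_i$, so either $d_i=0$ or $d_i=r'_{i-1}-\sigma_i<d_{i-1}$, a contradiction. The case $w_i=\dn$ is symmetric. Thus either the closed scan is unique, or every closed scan takes just one value.

Now let $w$ encode a circular fence. The root labels of a valid partition form a closed scan. With two or more blocks this is the check made in Lemma~\ref{lem:scan}, and with one block it follows from the block inequalities. Conversely, take a closed scan $r$ whose values are labels. If it is constant, equal to $\sigma_j$, then the cycle is a block with root $z_j$. Otherwise, cut the cycle before each $z_i$ with $r_i\ne r_{i-1}$. At these places $r_i=\sigma_i$, and elsewhere $g_i(r_{i-1})=r_{i-1}$ gives the block inequality. The partition is valid because $z_i\mapsto r_i$ is order-preserving.
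\end{proof}

Let $\widehat A_w$ be the average of $t^{\widehat{bl}_w(\sigma)}$ over $S_n$.

\begin{lemma}\label{lem:reccirc}
For every nonempty word $u=w_2\cdots w_n$,
\[
\widehat A_{\up u}+\widehat A_{\dn u}=A_u+\widehat A_u
\qquad\text{and}\qquad
\widehat\Omega_{\up u}+\widehat\Omega_{\dn u}=\Omega_u+\widehat\Omega_u.
\]
\end{lemma}

\begin{proof}
Fix $\sigma\in S_n$, put $G=g_n\circ\dots\circ g_2$, and suppose that $G(\sigma_1)\le\sigma_1$. The root labels of the fence $(P_u,\sigma)$ satisfy $r_n=G(\sigma_1)$, and hence $r_1=\sigma_1=\max(r_n,\sigma_1)$. They form a closed scan for $\up u$, so
\[
\widehat{bl}_{\up u}(\sigma)=bl_u(\sigma).
\]
The iterates of $\sigma_1$ under $G$ decrease weakly to a fixed point $x\le\sigma_1$. Set $r'_1=x$ and $r'_i=g_i(r'_{i-1})$ for $2\le i\le n$. Then $r'_1=r'_n=\min(r'_n,\sigma_1)$. Thus $r'$ is a closed scan for $\dn u$, and $(r'_2,\dots,r'_n)$ is a closed scan for $(u,\sigma_2\cdots\sigma_n)$ with the same set of values. So
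\[
\widehat{bl}_{\dn u}(\sigma)=\widehat{bl}_u(\sigma_2\cdots\sigma_n).
\]
If $G(\sigma_1)>\sigma_1$, the symmetric argument gives the same two equalities with $\up u$ and $\dn u$ exchanged. In both cases
\[
t^{\widehat{bl}_{\up u}(\sigma)}+t^{\widehat{bl}_{\dn u}(\sigma)}
=t^{bl_u(\sigma)}+t^{\widehat{bl}_u(\sigma_2\cdots\sigma_n)},
\]
and averaging over $S_n$ gives the first identity.

The left side of the second identity counts each of the $\Omega_u$ sequences for $P_u$ once if $f_1\ne f_n$, and twice if $f_1=f_n$. Erasing $f_1$ shows that there are $\widehat\Omega_u$ sequences of the second kind.
\end{proof}

\begin{theorem}[Huang]\label{thm:circular}
For every circular fence poset $P$ of size $n$,
\[
n!\,\Omega(P;t)=\sum_{\sigma\in S_n}t^{\widehat{bl}_P(\sigma)}.
\]
\end{theorem}

\begin{proof}
We prove that $\widehat A_w=\widehat\Omega_w$ for every nonempty word $w$, by induction on the number of letters $\dn$. If all letters of $w$ are equal, then only constant sequences satisfy \eqref{eq:edge}, so $\widehat\Omega_w=t$. The largest label (for $\up$) or the smallest label (for $\dn$) gives a constant closed scan, so $\widehat A_w=t$ as well.

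Otherwise, since both sides are invariant under rotation of $w$, we may assume that $w=\dn u$ with $u$ nonempty. Lemma~\ref{lem:reccirc}, Theorem~\ref{thm:main} and the induction hypothesis give
\[
\widehat A_w=A_u+\widehat A_u-\widehat A_{\up u}
=\Omega_u+\widehat\Omega_u-\widehat\Omega_{\up u}
=\widehat\Omega_w.\qedhere
\]
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Nonnegativity of the coefficients}
No property of the coefficients of $\Omega(P;t)$ was used above. The argument therefore also reproves their nonnegativity for fences and circular fences, which was first obtained in \cite{FMP} from determinantal formulas.

\subsection{Skew shape posets}
The proof relies on the fact that reversing an edge of a fence gives another fence. Skew shape posets are not closed under this operation, so the argument does not recover Til\`epe's theorem \cite{Tilepe}. It would be interesting to find an identity like \eqref{eq:pointwise} in that setting.

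\end{document}
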